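\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Similarity of smooth perturbations]{Similarity of perturbations of unitary and Schr\"odinger operators and a two-sided functional model}
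\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to similarity the Kato smooth perturbations of a unitary operator, of any rank and any size, under a compactness and a nondegeneracy condition. The complete invariant is the Birman--Schwinger function, taken up to equivalence over $H^\infty$. This classifies the Schr\"odinger operators with a complex potential in $L^{d/2}(\R^d)$, $d\geq 3$, for which zero energy is regular. Spectral singularities are allowed. For exponentially decaying potentials the invariant reduces to the Jordan structure of the eigenvalues and of the real resonances. The proofs rest on a functional model that lives on both sides of the continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a unitary or self-adjoint operator with absolutely continuous spectrum, such as the bilateral shift or the Laplacian. By the work of Friedrichs \cite{Fri} and Kato \cite{Kat}, a smooth perturbation of $U$ is similar to $U$ provided that it is small (see \cite{HK} for a recent account, and \cite{Fre} for the unilateral shift). A large perturbation may create eigenvalues, and also spectral singularities inside the continuous spectrum. When there are no spectral singularities, the classical methods still apply to the continuous part of the operator (see \cite{Sch}, \cite{Ste}). When there are, one has spectral decompositions under finiteness assumptions \cite{FF} and, for dissipative operators, the Sz.-Nagy--Foias model (see, e.g., \cite{Rom}). This leaves the question of describing the similarity classes of large perturbations.

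Robert \cite{Rob} answered the corresponding question for the perturbations of the backward shift by $r\otimes\phi$, with $\phi$ fixed and $r$ rational. His invariants are read from the orders of the zeros of $\phi$ and of the two branches of the perturbation determinant. Theorem \ref{main} shows that, for unitary operators, a principle of this kind holds with no restriction on the rank and with no rationality or finiteness assumption. Theorems \ref{schr} and \ref{explicit} apply it to Schr\"odinger operators.

We now describe the setting. All Hilbert spaces are separable. Let $m$ be normalized Lebesgue measure on the unit circle $\T$. Let $\Sigma$ be either $\T$ or a closed arc of positive length, and let $\Omega$ be its complement in the Riemann sphere. For a function $F$ on $\Omega$, we write $F_+$ and $F_-$ for its strong radial limits on $\T$ from inside and from outside. Let $U$ be multiplication by $\zeta$ on a direct integral $\cH=\int_\Sigma^\oplus \mathfrak h(\zeta)\,dm$. Given a Hilbert space $E$ and bounded measurable fields $a(\zeta)\colon \mathfrak h(\zeta)\to E$ and $b(\zeta)\colon E\to\mathfrak h(\zeta)$, set
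\[
Ax=\int_\Sigma \zeta a(\zeta)x(\zeta)\,dm,\qquad (Be)(\zeta)=b(\zeta)e.
\]
These are exactly the pairs for which $A$ and $B^*$ are $U$-smooth in the sense of Kato. The \emph{Birman--Schwinger function} of $T=U+BA$ is
\[
D(z)=I+A(U-z)^{-1}B,\qquad z\in\Omega.
\]
We call $T$ an \emph{admissible} perturbation of $U$ if
\begin{enumerate}
\item[(A1)] $D$ is bounded on $\Omega$, and $D_\pm(\zeta)-I$ is compact for a.e.\ $\zeta\in\Sigma$;
\item[(A2)] there is $c>0$ such that, for a.e.\ $\zeta\in\Sigma$ and all $e\in E$,
\[
\|D_+(\zeta)e\|+\|b(\zeta)e\|\geq c\|e\|,\qquad \|D_+(\zeta)^*e\|+\|a(\zeta)^*e\|\geq c\|e\|.
\]
\end{enumerate}
Condition (A2) plays the role of the absence of embedded eigenvalues for $T$ and $T^*$. It does not ask that $D_\pm(\zeta)$ be invertible, so it allows spectral singularities.

Two bounded analytic operator functions $F_1,F_2$ on an open set will be called \emph{equivalent} if
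\[
F_1\oplus I=G\,(F_2\oplus I)\,G'
\]
for suitable identity operators and bounded analytic functions $G,G'$ with bounded inverses. This is the $H^\infty$ version of the equivalence after extension of \cite{GKL}.

\begin{theorem}\label{main}
Let $T_1,T_2$ be admissible perturbations of $U$, with Birman--Schwinger functions $D_1,D_2$. The following statements are equivalent:
\begin{enumerate}[(i)]
\item $T_1$ and $T_2$ are similar.
\item $D_1$ and $D_2$ are equivalent on $\Omega$.
\end{enumerate}
\end{theorem}

Now let $d\geq3$, let $V\in L^{d/2}(\R^d)$ be complex valued, and let $H_V=-\Delta+V$ be the form sum. For $k$ in the upper half-plane $\C_+$, set
\[
D_V(k)=I+|V|^{1/2}(-\Delta-k^2)^{-1}V|V|^{-1/2}.
\]
This function extends continuously to the real axis. The real $k\neq0$ at which it is not invertible are the \emph{real resonances}; they correspond to the spectral singularities of $H_V$. We call $V$ \emph{regular} if $D_V(0)$ is invertible, that is, if $\Delta u=Vu$ has no nonzero solution in $L^{2d/(d-2)}$. This is the usual generic condition at zero energy. For any $V$, the potential $gV$ is regular for all $g$ outside a discrete subset of $\C$.

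\begin{theorem}\label{schr}
Let $V_1,V_2\in L^{d/2}(\R^d)$ be regular. Then $H_{V_1}$ and $H_{V_2}$ are similar if and only if $D_{V_1}$ and $D_{V_2}$ are equivalent on $\C_+$.
\end{theorem}

In two cases the invariant can be made explicit. If $|V(x)|\leq Ce^{-\epsilon|x|}$, then near each $\kappa\neq0$ with $\operatorname{Im}\kappa\geq0$ the function $D_V$ is analytic. Up to invertible analytic factors it then equals
\[
\diag\big((k-\kappa)^{m_1},\dots,(k-\kappa)^{m_r}\big)\oplus I,\qquad m_1\geq\dots\geq m_r\geq1,\quad r\geq 0.
\]
The $m_i$ are the \emph{partial multiplicities} at $\kappa$. For $\kappa\in\C_+$ they are the sizes of the Jordan blocks of $H_V$ at $\kappa^2$ (see \cite{BEG}).

\begin{theorem}\label{explicit}
Let $V_1,V_2\in L^{d/2}(\R^d)$ be regular.
\begin{enumerate}[(i)]
\item Suppose that $|V_j(x)|\leq Ce^{-\epsilon|x|}$ for some $\epsilon>0$. Then $H_{V_1}$ and $H_{V_2}$ are similar if and only if $D_{V_1}$ and $D_{V_2}$ have the same partial multiplicities at every $\kappa\neq0$ with $\operatorname{Im}\kappa\geq0$.
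\item Suppose that $\dim\ker D_{V_j}(k)\leq1$ whenever $\operatorname{Im}k\geq0$. Then $H_{V_1}$ and $H_{V_2}$ are similar if and only if there is $C$ such that
\[
C^{-1}\|(H_{V_1}-\lambda)^{-1}\|\leq\|(H_{V_2}-\lambda)^{-1}\|\leq C\|(H_{V_1}-\lambda)^{-1}\|
\]
for all $\lambda$ outside the two spectra.
\end{enumerate}
\end{theorem}

Thus in case (i) a finite list of points and integers determines the operator up to similarity, as it does for a matrix. In case (ii) the pseudospectra do. We also obtain a structure theorem: if $V$ is regular and $H_V$ has no negative eigenvalues, then $H_V$ is similar to the direct sum of a dissipative and an anti-dissipative operator (Corollary \ref{splitting}).

Condition (A2) cannot be dropped from Theorem \ref{main} (Section \ref{necessity}), and we do not treat potentials that are not regular. Since the backward shift is not unitary, the theorem of \cite{Rob} is an analogue of our results and not a special case.

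The implication (ii) $\Rightarrow$ (i) of Theorem \ref{main} comes from a model of $T$ as multiplication by $z$ on a quotient of $H^2(\Omega,E)\oplus N$, where $N$ is an $L^2$ space over $\Sigma$ (Section \ref{models}). This model has a normal form that depends only on $D$ and $U$ (Section \ref{normalform}). Its shape is borrowed from the Sz.-Nagy--Foias model \cite{SNF}. Other models for noncontractions are due to Davis and Foias \cite{DF}, Naboko \cite{Nab1}, and Makarov and Vasyunin \cite{MV}, and the separation of the singular spectra in the two half-planes is studied in \cite{Nab2}. Those models are built on characteristic functions, whereas ours is built on $D$ and gives up unitary equivalence. For (i) $\Rightarrow$ (ii) we use commutant lifting, as one does for contractions (\cite{SNF}, \cite{Fuh}). The additional point is to discard the part of an intertwiner that exchanges the two sides of $\Sigma$ (Section \ref{necessity}). Sections \ref{schrodinger} and \ref{invariants} contain the proofs of Theorems \ref{schr} and \ref{explicit}.

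\section{Models}\label{models}

Let $P_+$ be the orthogonal projection of $L^2(\T,E)$ onto the Hardy space $H^2(E)$, and let $P_-=I-P_+$. We write $[f]=\int\zeta f\,dm$ for the Fourier coefficient of index $-1$. Functions on $\Sigma$ are extended to $\T$ by zero.

Let $H^2(\Omega,E)$ consist of the analytic functions $u\colon\Omega\to E$ such that $u(\infty)=0$ and both $u(z)$ and $u(1/z)$, $|z|<1$, belong to $H^2(E)$. The jump $u\mapsto u_+-u_-$ is a bijection onto $L^2(\Sigma,E)$. Its inverse is the Cauchy integral
\[
\cC v(z)=\int\frac{v(\zeta)}{1-\overline\zeta z}\,dm,\qquad (\cC v)_\pm=\pm P_\pm v.
\]
We use the norm $\|u\|^2=\int_\Sigma(\|u_+\|^2+\|u_-\|^2)\,dm$, which is equivalent to the norm of the jump. Bounded analytic operator functions on $\Omega$ act boundedly on this space. Since $z\,\cC v(z)\to-[v]$ as $z\to\infty$, we have
\begin{equation}\label{domain}
z\,\cC v\in H^2(\Omega,E)\iff[v]=0,\qquad\text{and then } z\,\cC v=\cC(\zeta v).
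\end{equation}

A \emph{model} is a triple $(F,N,\delta)$ of the following kind. The function $F\colon\Omega\to B(E)$ is bounded and analytic, and $F(\infty)$ is invertible. The space $N=\int_\Sigma^\oplus N(\zeta)\,dm$ is a direct integral. Finally, $\delta(\zeta)\colon E\oplus E\to N(\zeta)$ is a bounded measurable field such that, with $\bF=F_+\oplus F_-$ and some $c>0$,
\begin{equation}\label{below}
\|\bF(\zeta)e\|+\|\delta(\zeta)e\|\geq c\|e\|\qquad(e\in E\oplus E,\ \text{a.e. }\zeta\in\Sigma).
\end{equation}
Set $\cK=H^2(\Omega,E)\oplus N$, and define $\Psi\colon H^2(\Omega,E)\to\cK$ by
\[
\Psi u=(Fu,\delta(u_+,u_-)).
\]
This operator is bounded below, by \eqref{below}. Let $\cK^0$ be the set of $(h,n)\in\cK$ such that $zh\in H^2(\Omega,E)$. For these vectors, put $z(h,n)=(zh,\zeta n)$.

We say that an operator $T$ on $\cH$ \emph{has the model} $(F,N,\delta)$ if there is a bounded surjection $\pi\colon\cK\to\cH$ such that
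\[
\ker\pi=\ran\Psi,\qquad T\pi\xi=\pi(z\xi)\quad(\xi\in\cK^0).
\]

\begin{lemma}\label{samemodel}
In this situation $\pi\cK^0=\cH$. Two operators with the same model are similar.
\end{lemma}

\begin{proof}
As $u$ runs over $H^2(\Omega,E)$, the limit of $zu(z)$ at infinity runs over $E$. So does the limit of $zF(z)u(z)$, because $F(\infty)$ is invertible. Hence $\cK=\cK^0+\ran\Psi$, which proves the first claim. If $T_1,T_2$ have the same model, with surjections $\pi_1,\pi_2$, then $X\pi_1=\pi_2$ defines an invertible operator $X$. We have $XT_1=T_2X$ on $\pi_1\cK^0$, which is the whole space.
\end{proof}

\begin{proposition}\label{existence}
An admissible perturbation $T$ of $U$ has a model $(D,N,\delta)$ such that $\dim N(\zeta)=\dim\mathfrak h(\zeta)$ a.e.
\end{proposition}

\begin{proof}
We have $De=e+\cC(abe)$ for $e\in E$. Thus $D(\infty)=I$ and
\begin{equation}\label{jump}
D_+-D_-=ab\quad\text{a.e. on }\T.
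\end{equation}
For $(v,x)\in L^2(\Sigma,E)\oplus\cH$, define
\[
\Pi(v,x)=x+bP_-v\in\cH,\qquad \rho(v,x)=D_+v+ax\in L^2(\Sigma,E).
\]
We claim that
\begin{equation}\label{key}
T\Pi(v,x)-\Pi(\zeta v,\zeta x)=B[\rho(v,x)].
\end{equation}
Indeed, $Ty=\zeta y+B[ay]$, and $\zeta P_-v-P_-(\zeta v)$ is the constant $[v]$. So the left side of \eqref{key} is $B([v]+[ax]+[abP_-v])$. Now $[D_+P_+v]=0$ and $[D_-P_-v]=D(\infty)[v]=[v]$. By \eqref{jump}, it follows that $[abP_-v]=[D_+v]-[v]$. This proves the claim.

The operator $\rho$ acts fiberwise, as the row $\rho(\zeta)=(D_+(\zeta),a(\zeta))$. By the second inequality of (A2), $\rho(\zeta)^*$ is uniformly bounded below. Let $N(\zeta)=\ker\rho(\zeta)$, and let $P_N$ be the orthogonal projection onto it. Then $(\rho(\zeta),P_N)$ maps $E\oplus\mathfrak h(\zeta)$ onto $E\oplus N(\zeta)$ and has a uniformly bounded inverse. Therefore
\[
\Lambda(v,x)=(\cC\rho(v,x),P_N(v,x))
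\]
is an isomorphism onto $\cK$. Set $\pi=\Pi\Lambda^{-1}$, which is onto. If $\xi=\Lambda(v,x)\in\cK^0$, then \eqref{domain} gives $[\rho(v,x)]=0$ and $z\xi=\Lambda(\zeta v,\zeta x)$. So $T\pi\xi=\pi(z\xi)$, by \eqref{key}.

The kernel of $\Pi$ consists of the pairs $(u_+-u_-,bu_-)$ with $u\in H^2(\Omega,E)$. By \eqref{jump},
\begin{equation}\label{rhokernel}
\rho(\zeta)(e_+-e_-,be_-)=D_+e_+-D_-e_-\qquad(e_\pm\in E).
\end{equation}
Hence $\cC\rho(u_+-u_-,bu_-)=Du$, and $\ker\pi=\ran\Psi$ if we set
\[
\delta(e_+,e_-)=P_N(e_+-e_-,be_-).
\]

Let us check \eqref{below}. Put $s=\|D_+e_+\|+\|D_-e_-\|+\|\delta(e_+,e_-)\|$. By \eqref{rhokernel}, both $e_+-e_-$ and $be_-$ are $O(s)$, uniformly in $\zeta$. Then $D_+e_-=D_-e_-+abe_-$ is $O(s)$. The first inequality of (A2) shows that $e_-$ is $O(s)$, and hence so is $e_+$.

Finally, $\rho(\zeta)$ is a compact perturbation of the row $(I,a(\zeta))$. Both rows are surjective, and they have the same semi-Fredholm index. So their kernels have the same dimension, which is $\dim\mathfrak h(\zeta)$.
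\end{proof}

\section{The normal form of a model}\label{normalform}

In this section we show that the field $\delta$ carries no information, and deduce Theorem \ref{main} (ii) $\Rightarrow$ (i). We then relate $T$ to a contraction.

\begin{lemma}\label{change}
Suppose that $T$ has the model $(F,N,\delta)$. Let $\tilde F=G(F\oplus I)G'$, where $G,G'$ are bounded analytic functions on $\Omega$ with bounded inverses. Then $T$ has a model $(\tilde F,N,\tilde\delta)$.
\end{lemma}

\begin{proof}
To pass from $F$ to $F\oplus I$, extend $\pi$ and $\delta$ by zero on the new summands. To pass from $F$ to $GFG'$, take $\tilde\pi(h,n)=\pi(G^{-1}h,n)$ and $\tilde\delta=\delta(G'_+\oplus G'_-)$.
\end{proof}

Given $F$ and $\epsilon>0$, let $Q_\pm(\zeta)$ be the spectral projection of $|F_\pm(\zeta)|$ for $[0,\epsilon]$, and let $Q=Q_+\oplus Q_-$. A model is \emph{$\epsilon$-normal} if
\[
N(\zeta)=\ran Q_+(\zeta)\oplus\ran Q_-(\zeta)\oplus N_0(\zeta),\qquad\delta e=(Qe,0).
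\]
Such a model is determined by $F$, $\epsilon$ and the field $N_0$.

\begin{proposition}\label{normal}
Suppose that $T$ has the model $(F,N,\delta)$. For all sufficiently small $\epsilon>0$, it has an $\epsilon$-normal model with the same function $F$ and with
\[
\operatorname{rank}Q(\zeta)+\dim N_0(\zeta)=\dim N(\zeta)\quad\text{a.e.}
\]
\end{proposition}

\begin{proof}
Let $\epsilon\leq c/2$, with $c$ as in \eqref{below}. Let $g(t)=1/t$ for $t>\epsilon^2$ and $g(t)=0$ otherwise. The bounded measurable field $\sigma=\delta\,g(\bF^*\bF)\bF^*$ satisfies $\sigma\bF=\delta(I-Q)$. The map
\[
(h,n)\mapsto(h,\,n-\sigma(h_+,h_-))
\]
is an automorphism of $\cK$ that preserves $\cK^0$ and commutes with $z$ there. It sends $\Psi u$ to $(Fu,\delta Q(u_+,u_-))$. So $T$ has the model $(F,N,\delta Q)$.

By \eqref{below}, $\|\delta e\|\geq(c/2)\|e\|$ on the range of $Q$. Let $N_0(\zeta)=N(\zeta)\ominus\ran(\delta Q)(\zeta)$. Then $(e,n)\mapsto\delta e+n$ is an isomorphism of $\ran Q(\zeta)\oplus N_0(\zeta)$ onto $N(\zeta)$, with uniform bounds. Under this identification the model becomes $\epsilon$-normal.
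\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii) $\Rightarrow$ (i)]
By Proposition \ref{existence} and Lemma \ref{change}, $T_1$ and $T_2$ have models with the same function $F=D_1\oplus I$, and with fibers of dimension $\dim\mathfrak h(\zeta)$. Apply Proposition \ref{normal} to both, with the same $\epsilon<1$. The projections $Q(\zeta)$ are the same for the two models. They have finite rank, since $F_\pm(\zeta)-I$ is compact. Hence the two fields $N_0$ have the same dimension a.e., and they may be identified. Lemma \ref{samemodel} finishes the proof.
\end{proof}

Let $F$ be a bounded analytic $B(E)$-valued function on the unit disc. We say that $C$ is a \emph{contraction with symbol $F$} if it arises as follows. On $\cK=H^2(E)\oplus N$ we have an isometry $W$, the direct sum of the shift and a unitary operator without eigenvalues. An operator $\Psi\colon H^2(E)\to\cK$ is bounded and bounded below, intertwines the shift with $W$, and has multiplication by $F$ as its first component. Finally, $C$ is the compression of $W$ to $\cM=\cK\ominus\ran\Psi$. If $\pi\colon\cK\to\cM$ is the orthogonal projection, then $C\pi=\pi W$.

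When $\Sigma\neq\T$, fix a M\"obius map $\tau(z)=(\alpha z+\beta)/(z-z_0)$ of $\Sigma$ onto $[-2,2]$. Here $z_0\in\T\setminus\Sigma$ and $\alpha z_0+\beta\neq0$. The equation $w+1/w=\tau(z)$ defines a conformal map $w$ of $\Omega$ onto the unit disc, with $|w_\pm|=1$ on $\Sigma$. It can be rewritten as
\begin{equation}\label{phipsi}
z\varphi(w)=\psi(w),\qquad\varphi(w)=1+w^2-\alpha w,\quad\psi(w)=z_0(1+w^2)+\beta w.
\end{equation}

\begin{proposition}\label{contraction}
Let $T$ be an admissible perturbation of $U$.
\begin{enumerate}[(i)]
\item If $\Sigma=\T$, then $T$ is similar to $C_+\oplus C_-^{-1}$, where $C_+$ and $C_-$ are contractions with symbols $D(z)$ and $D(1/z)$, $|z|<1$.
\item If $\Sigma\neq\T$, then $T$ is similar to an operator $T'$ such that
\[
T'\varphi(C)=\varphi(C)T'=\psi(C),
\]
where $C$ is a contraction with symbol $D\circ w^{-1}$.
\end{enumerate}
\end{proposition}

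\begin{proof}
Take an $\epsilon$-normal model of $T$ with function $D$. After a similarity, $T$ acts on $\cM=\cK\ominus\ran\Psi$ and $\pi$ is the orthogonal projection. In case (i), put $w=z$ inside $\T$ and $w=1/z$ outside. In both cases, let $W$ be multiplication by $w$ on $H^2(\Omega,E)$, by $w_\pm$ on $\ran Q_\pm$, and by $w_+$ on $N_0$. Then $W$ is an isometry and $W\Psi u=\Psi(wu)$. Moreover, $W$ preserves $\cK^0$ and commutes with $z$ there. Let $C$ be its compression to $\cM$.

(i) Here $H^2(\Omega,E)$ is the orthogonal sum of the Hardy spaces of the two components of $\Omega$. Group the interior one with $\ran Q_+\oplus N_0$, and the exterior one with $\ran Q_-$. This splits $\cK$, $\cK^0$, $\Psi$ and $W$, so that $\cM=\cM_+\oplus\cM_-$ and $C=C_+\oplus C_-$. The exterior Hardy space is identified with $H^2(E)$ through $f\mapsto z^{-1}f(1/z)$, so the symbols are as stated. On the first summand of $\cK^0$ we have $z\xi=W\xi$. On the second we have $zW\xi=Wz\xi=\xi$. Since $\pi\cK^0=\cM$, we get $T=C_+\oplus C_-^{-1}$.

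(ii) On the scalar space $H^2(\Omega)$, the range of multiplication by $w^n$ consists of the functions that vanish to order at least $n$ at $z_0$. So multiplication by $w$ is a shift of multiplicity one. If $\chi$ is a unit vector orthogonal to its range, then $f\mapsto(f\circ w)\chi$ is a unitary map of $H^2(E)$ onto $H^2(\Omega,E)$. Thus $C$ has the symbol $D\circ w^{-1}$. By \eqref{phipsi}, we have $z\varphi(W)\xi=\varphi(W)z\xi=\psi(W)\xi$ for $\xi\in\cK^0$. Now apply $\pi$.
\end{proof}

\section{Proof of (i) implies (ii)}\label{necessity}

We first record, with explicit formulas, the standard fact that homotopy equivalent complexes of length one are stably isomorphic.

\begin{lemma}\label{homotopy}
Let $F_1,F_2$ be bounded analytic functions on an open set, with values in $B(E_1)$ and $B(E_2)$. Suppose that there are bounded analytic functions $G,G',L,L',M,M'$ such that
\begin{equation}\label{six}
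\begin{aligned}
GF_1&=F_2G',& LG&=I+F_1M,& L'G'&=I+MF_1,\\
LF_2&=F_1L',& GL&=I+F_2M',& G'L'&=I+M'F_2.
\end{aligned}
\end{equation}
Then $F_1\oplus I_{E_2}$ and $F_2\oplus I_{E_1}$ differ by bounded analytic factors with bounded inverses.
\end{lemma}

\begin{proof}
Set
\[
\mathbf G=\begin{pmatrix}G&F_2\\M&L'\end{pmatrix},\qquad
\mathbf L=\begin{pmatrix}L&-F_1\\-M'&G'\end{pmatrix}.
\]
By \eqref{six}, both $\mathbf{LG}$ and $\mathbf{GL}$ are lower triangular with identity diagonal. So $\mathbf G$ has a bounded analytic inverse. Moreover,
\[
\mathbf G\begin{pmatrix}F_1&0\\0&I\end{pmatrix}
=\begin{pmatrix}F_2&0\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\L'&I\end{pmatrix}
\begin{pmatrix}G'&I\\-I&0\end{pmatrix},
\]
and the last two factors also have bounded analytic inverses.
\end{proof}

In the next two lemmas, $C_j$ is a contraction with symbol $F_j$, and the objects attached to it carry the index $j$. An operator $R\colon\cM_1\to\cM_2$ is \emph{reversing} if $C_2RC_1=R$. An operator $Z$ on $\cM_1$ is \emph{negligible} if $Z\pi_1=\pi_1\hat Z$ for some operator $\hat Z$ on $\cK_1$ such that
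\[
\hat ZW_1=W_1\hat Z,\qquad\ran\hat Z\subseteq N_1,\qquad\hat Z\Psi_1=0.
\]
Note that a negligible operator commutes with $C_1$.

\begin{lemma}\label{reversing}
If $R\colon\cM_1\to\cM_2$ and $R'\colon\cM_2\to\cM_1$ are reversing, then $R'R$ is negligible.
\end{lemma}

\begin{proof}
Let $J\colon\cK_1\to\cK_2$ be a weak operator cluster point of the Ces\`aro means of the bounded sequence $W_2^nR\pi_1W_1^n=W_2^nRC_1^n\pi_1$. Then
\[
W_2JW_1=J,\qquad\pi_2J=R\pi_1,\qquad J\Psi_1=0.
\]
The first identity gives $\ran J\subseteq\bigcap_nW_2^n\cK_2=N_2$. Construct $J'$ from $R'$ in the same way, and let $\hat Z=J'J$. Then $W_1\hat Z=W_1J'W_2JW_1=\hat ZW_1$ and $\pi_1\hat Z=R'R\pi_1$. The other two conditions are clear.
\end{proof}

\begin{lemma}\label{lifting}
Suppose that $XC_1=C_2X$ and $YC_2=C_1Y$, and that $I-YX$ and $I-XY$ are negligible. Then $F_1$ and $F_2$ satisfy the hypothesis of Lemma \ref{homotopy}.
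\end{lemma}

\begin{proof}
The commutant lifting theorem \cite[Theorem II.2.3]{SNF} gives $\hat X\colon\cK_1\to\cK_2$ with $\hat XW_1=W_2\hat X$ and $\pi_2\hat X=X\pi_1$. (The isometric dilations $W_j$ need not be minimal, but their minimal parts are direct summands.) Let $\hat Y$ be such a lifting of $Y$.

An intertwiner from a unitary operator to a shift is zero, and an intertwiner between shifts is multiplication by a bounded analytic function. Hence, relative to $\cK_j=H^2(E_j)\oplus N_j$,
\[
\hat X=\begin{pmatrix}G&0\\ *&*\end{pmatrix},\qquad
\hat Y=\begin{pmatrix}L&0\\ *&*\end{pmatrix},
\]
with $G,L$ bounded and analytic. Since $\pi_2\hat X\Psi_1=0$ and $\Psi_2$ is bounded below, we have $\hat X\Psi_1=\Psi_2G'$ for a bounded operator $G'$. This operator intertwines the shifts, so it too is a bounded analytic function. Likewise $\hat Y\Psi_2=\Psi_1L'$. The first components of these identities read $GF_1=F_2G'$ and $LF_2=F_1L'$.

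Let $\hat Z$ be the operator attached to the negligible operator $I-YX$. Then $\hat Y\hat X+\hat Z-I$ commutes with $W_1$ and has its range in $\ker\pi_1$. By the same reasoning,
\[
\hat Y\hat X+\hat Z-I=\Psi_1\begin{pmatrix}M&0\end{pmatrix}
\]
with $M$ bounded and analytic. The upper left corner of this identity is $LG-I=F_1M$. Multiplying the identity by $\Psi_1$ on the right gives $\Psi_1(L'G'-I)=\Psi_1MF_1$, and so $L'G'-I=MF_1$. The two remaining identities of \eqref{six} follow by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i) $\Rightarrow$ (ii)]
Replace $T_1,T_2$ by the similar operators given in Proposition \ref{contraction}. Let $XT_1=T_2X$ with $X$ invertible, and let $Y=X^{-1}$.

Suppose first that $\Sigma=\T$, so that $T_j=C_{j,+}\oplus C_{j,-}^{-1}$. Write $X$ and $Y$ as $2\times2$ block matrices. The diagonal blocks intertwine the corresponding contractions, and the off-diagonal blocks are reversing. By Lemma \ref{reversing}, the operators
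\[
I-Y_{++}X_{++}=Y_{+-}X_{-+},\qquad I-X_{++}Y_{++}=X_{+-}Y_{-+}
\]
are negligible. Lemmas \ref{lifting} and \ref{homotopy} show that $D_1$ and $D_2$ are equivalent inside $\T$. The blocks $X_{--},Y_{--}$ give the equivalence outside $\T$, with the same identity summands.

Suppose now that $\Sigma\neq\T$. We have
\[
\varphi(C_2)X\psi(C_1)=\varphi(C_2)XT_1\varphi(C_1)=\varphi(C_2)T_2X\varphi(C_1)=\psi(C_2)X\varphi(C_1).
\]
Expanding and dividing by $\alpha z_0+\beta$, we get
\[
(I+C_2^2)XC_1=C_2X(I+C_1^2).
\]
This says that $X-C_2XC_1$ intertwines $C_1$ with $C_2$. Hence so does
\[
X-C_2^nXC_1^n=\sum_{i=0}^{n-1}C_2^i(X-C_2XC_1)C_1^i.
\]
Let $X_1$ be a weak operator cluster point of the Ces\`aro means of $C_2^nXC_1^n$. Then $X_1$ is reversing, and $X_0=X-X_1$ intertwines $C_1$ with $C_2$. Decompose $Y=Y_0+Y_1$ in the same way, and consider
\[
S=Y_0X_1+Y_1X_0=I-Y_0X_0-Y_1X_1.
\]
The first expression shows that $S$ is reversing. The second, together with Lemma \ref{reversing}, shows that $S$ commutes with $C_1$. Thus $S(I-C_1^2)=0$. Since $W_1^*$ has no unimodular eigenvalues, $I-W_1^2$ has dense range, and therefore so does $I-C_1^2$. Hence $S=0$, and $I-Y_0X_0=Y_1X_1$ is negligible. By symmetry, so is $I-X_0Y_0$. Lemmas \ref{lifting} and \ref{homotopy} show that $D_1\circ w^{-1}$ and $D_2\circ w^{-1}$ are equivalent on the disc.
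\end{proof}

The following example shows that (A2) is needed. Let $U$ be the bilateral shift on $L^2(\T)$, and let $E=\C$. The choices $(a,b)=(1,\overline\zeta-\zeta)$ and $(a,b)=(\overline\zeta-\zeta,1)$ give the same function $D$, equal to $1-z$ inside $\T$ and to $1-1/z$ outside. The first perturbation fixes the vector $1+\overline\zeta$. If the second fixes $y\in L^2(\T)$, then $(\zeta-1)y$ is constant, and so $y=0$. Thus the two perturbations are not similar.

\section{Schr\"odinger operators}\label{schrodinger}

Let $p=2d/(d+2)$, and let $\cR(k)=(-\Delta-k^2)^{-1}$ for $k\in\C_+$. In this section and the next, $A=|V|^{1/2}$, $B=V|V|^{-1/2}$ and $D=D_V$. Both $A$ and $B$ lie in $L^d$, so they map $L^2$ to $L^p$ and $L^{p'}$ to $L^2$. For $t>0$, let
\[
(\gamma(t)f)(\omega)=2^{-1/2}t^{(d-2)/4}\hat f(\sqrt t\,\omega),\qquad\omega\in S^{d-1}.
\]
The map $f\mapsto\gamma(\cdot)f$ is the unitary spectral representation of $-\Delta$. We use two known facts.
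\begin{enumerate}
\item The operators $\cR(k)\colon L^p\to L^{p'}$ are bounded uniformly in $k\in\C_+$ (Kenig, Ruiz and Sogge \cite{KRS}).
\item For $\chi_1,\chi_2\in C_c^\infty(\R^d)$, the compact operators $\chi_1\cR(k)\chi_2$ extend norm continuously to $\operatorname{Im}k\geq0$ and tend to zero at infinity (the limiting absorption principle; see \cite{Yaf}).
\end{enumerate}

It follows that $\cR(k)\colon L^p\to L^{p'}$ has weak limits on the real axis. Approximating $A$ and $B$ in $L^d$, we see that $D-I$ is compact valued and norm continuous on the compact set $\mathbb X=\{\operatorname{Im}k\geq0\}\cup\{\infty\}$, and that $D(\infty)=I$. For $k>0$ we have $\cR(k)-\cR(-k)=2\pi i\gamma(k^2)^*\gamma(k^2)$. So the operators $\gamma(t)\colon L^p\to L^2(S^{d-1})$ are uniformly bounded. By the same approximation, $\gamma(t)A$ and $\gamma(t)B$ are bounded and norm continuous for $t>0$.

Regard $H_V-k^2$ as the operator $-\Delta-k^2+BA$ from $H^1$ to $H^{-1}$. For $k\in\C_+$ it is invertible exactly when $D(k)$ is, and then
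\begin{equation}\label{resolvent}
(H_V-k^2)^{-1}=\cR(k)-\cR(k)B\,D(k)^{-1}A\cR(k).
\end{equation}

To verify (A2) we need the following case of a theorem of Koch and Tataru \cite[Theorem 3]{KT}. Let $V\in L^{d/2}$, let $k\neq0$ be real, and let $u\in H^1_{\mathrm{loc}}$ solve $-\Delta u+Vu=k^2u$. If $\langle x\rangle^{-s}u\in L^2$ for some $s<1/2$, then $u=0$. The potential enters that theorem only through norm conditions, so it may be complex.

\begin{lemma}\label{rellich}
Let $V\in L^{d/2}$ and $k\in\R\setminus\{0\}$. If $f\in L^p$ satisfies $f=-V\cR(k)f$ and $\gamma(k^2)f=0$, then $f=0$.
\end{lemma}

\begin{proof}
The function $u=\cR(k)f\in L^{p'}$ solves $-\Delta u+Vu=k^2u$. It lies in $H^1_{\mathrm{loc}}$, because $L^p\subseteq H^{-1}$. So it suffices to show that $\langle x\rangle^{-s}u\in L^2$ for some $s<1/2$. Let $J=[k^2/2,2k^2]$.

The operator $\gamma(t)^*\gamma(t)$ is convolution with a multiple of the Fourier transform of surface measure on the sphere of radius $\sqrt t$. Following Tomas \cite{Tom}, cut this kernel smoothly into a piece near the origin ($j=0$) and pieces supported where $|x|\sim2^j$. Uniformly for $t\in J$, the $j$-th piece has norm $O(2^{-j(d-1)/2})$ from $L^1$ to $L^\infty$ and norm $O(2^j)$ on $L^2$. By interpolation, its norm from $L^p$ to $L^{p'}$ is $O(2^{-j/d})$. By Young's inequality, its derivative in $t$ has norm $O(2^{j(d+1)})$. Summing over $j$, we see that $\gamma(t)^*\gamma(t)$ is H\"older continuous on $J$. Since $\gamma(k^2)f=0$, there is $\eta\in(0,1/2)$ such that
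\[
\|\gamma(t)f\|\leq C|t-k^2|^\eta\qquad(t\in J).
\]
By dominated convergence, for every Schwartz function $g$,
\[
\langle u,g\rangle=\int_0^\infty\frac{\langle\gamma(t)f,\gamma(t)g\rangle}{t-k^2}\,dt.
\]

The integral over the complement of $J$ is $O(\|f\|_{H^{-1}}\|g\|_2)$. Fix a finite $q>1/\eta$. By H\"older's inequality, the integral over $J$ is $O(\|\gamma(\cdot)g\|_{L^q(J)})$. Now $\|\gamma(\cdot)g\|_{L^2(J)}\leq\|g\|_2$, and the trace theorem gives $\|\gamma(\cdot)g\|_{L^\infty(J)}\leq C\|\langle x\rangle^{s_0}g\|_2$ for each $s_0>1/2$. By interpolation,
\[
|\langle u,g\rangle|\leq C\|\langle x\rangle^sg\|_2,\qquad s=(1-2/q)s_0.
\]
For $s_0$ close to $1/2$ we have $s<1/2$.
\end{proof}

\begin{proposition}\label{nondegenerate}
If $V$ is regular, there is $c>0$ such that, for all real $k\neq0$ and all $e\in L^2$,
\[
\|D(k)e\|+\|\gamma(k^2)Be\|\geq c\|e\|,\qquad\|D(k)^*e\|+\|\gamma(k^2)Ae\|\geq c\|e\|.
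\]
\end{proposition}

\begin{proof}
The function $D^{-1}$ is bounded near $0$ and near $\infty$. By continuity and compactness, it suffices to prove the inequalities for each fixed $k$. Since $D(k)$ is Fredholm, it is enough to show that each left side vanishes only for $e=0$.

Suppose that $D(k)e=0$ and $\gamma(k^2)Be=0$. Then $e=-A\cR(k)f$ with $f=Be$, and $f$ satisfies the hypotheses of Lemma \ref{rellich}. So $f=0$ and $e=0$. For the second inequality, use $D(k)^*=I+\overline B\cR(-k)A$ and apply the lemma to $\overline V$, $-k$ and $f=Ae$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schr}]
For $\mu>0$, define $k_0\in\C_+$ by $k_0^2=-i\mu$. Take $\mu$ so large that $D_{V_1}(k_0)$ and $D_{V_2}(k_0)$ are invertible. The operators $H_{V_1},H_{V_2}$ are similar exactly when their Cayley transforms
\[
T_V=I-2i\mu(H_V+i\mu)^{-1},\qquad V=V_1,V_2,
\]
are similar. Let $U=I-2i\mu\cR(k_0)$. Its spectrum is a closed half-circle $\Sigma$, and $z=(k^2-i\mu)/(k^2+i\mu)$ maps $\C_+$ conformally onto $\Omega$. The unitary map
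\[
f\mapsto x,\qquad x(\zeta)=(\pi/\mu)^{1/2}(t+i\mu)\gamma(t)f,\qquad\zeta=\frac{t-i\mu}{t+i\mu},
\]
turns $U$ into multiplication by $\zeta$.

By \eqref{resolvent}, $T_V=U+\tilde B\tilde A$ with $\tilde B=2i\mu\cR(k_0)B$ and $\tilde A=D(k_0)^{-1}A\cR(k_0)$. These operators have the form required in the introduction, with the bounded fields
\[
b(\zeta)=2i(\pi\mu)^{1/2}\gamma(t)B,\qquad a(\zeta)=(\pi/\mu)^{1/2}D(k_0)^{-1}(\gamma(t)A)^*.
\]
Since $2i\mu\cR(k_0)(U-z)^{-1}\cR(k_0)=\cR(k)-\cR(k_0)$, we have
\[
I+\tilde A(U-z)^{-1}\tilde B=D(k_0)^{-1}D(k).
\]
The boundary values of this function on $\Sigma$ are $D(k_0)^{-1}D(\pm\sqrt t)$. So (A1) holds, and (A2) follows from Proposition \ref{nondegenerate}. Theorem \ref{main} now gives the result.
\end{proof}

\begin{corollary}\label{splitting}
Let $V\in L^{d/2}$ be regular, and suppose that $H_V$ has no negative eigenvalues. Then $H_V$ is similar to $L_+\oplus(-L_-)$, where $L_+$ and $L_-$ are maximal dissipative operators.
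\end{corollary}

\begin{proof}
Now $D^{-1}$ is bounded on the positive imaginary axis. So $T_V$ remains admissible when we take $\Sigma=\T$, with $\mathfrak h(\zeta)=0$ on the other half-circle. By Proposition \ref{contraction}, $T_V$ is similar to $C_+\oplus C_-^{-1}$. Since $I-T_V$ is injective, so are $I-C_\pm$. Take $L_\pm=i\mu(I+C_\pm)(I-C_\pm)^{-1}$.
\end{proof}

\section{Explicit invariants}\label{invariants}

In this section we deduce Theorem \ref{explicit} from Theorem \ref{schr}. Let $V$ be regular. We first replace $D$ by a matrix.

The operators $D(k)-I$, $k\in\mathbb X$, form a compact set of compact operators. So there is an orthogonal projection $P$ of finite rank $n\geq 1$ such that $\|(I-P)(D(k)-I)\|\leq1/2$ on $\mathbb X$. The compression of $D$ to $\ker P$ is then invertible. Taking the Schur complement, we get
\begin{equation}\label{schur}
D=G(F\oplus I)G',
\end{equation}
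where $F$ is an $n\times n$ matrix function and $G,G'$ are invertible. All three functions are continuous on $\mathbb X$, and analytic at each point of $\mathbb X$ at which $D$ is. The zero set $Z\subseteq\mathbb X$ of $\det F$ is compact, and it contains neither $0$ nor $\infty$.

The next lemma goes back to Fitting.

\begin{lemma}\label{fitting}
Let $F_1,F_2$ be square matrices over a unital subring $\cA$ of $H^\infty(\C_+)$, with nonzero determinants. If their cokernels are isomorphic $\cA$-modules, then $F_1$ and $F_2$ are equivalent.
\end{lemma}

\begin{proof}
Lift the isomorphism and its inverse to matrices $G$ and $L$ over $\cA$. Then $GF_1=F_2G'$, $LF_2=F_1L'$, $LG=I+F_1M$ and $GL=I+F_2M'$ for some matrices over $\cA$. Hence $F_1L'G'=LGF_1=F_1(I+MF_1)$. Cancelling $F_1$ gives $L'G'=I+MF_1$. Likewise $G'L'=I+M'F_2$, and Lemma \ref{homotopy} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit} (i)]
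The kernel of $\cR(k)$ continues analytically to a neighborhood of each nonzero real point, where it is
\[
O\big((|x-y|^{2-d}+|x-y|^{(1-d)/2})\,e^{|\operatorname{Im}k||x-y|}\big).
\]
So, for exponentially decaying $V$, the function $D$ is analytic on $\mathbb X\setminus\{0,\infty\}$. Hence $Z$ is finite. By \eqref{schur}, the partial multiplicities of $D$ at $\kappa$ are given by the Smith form of $F$ over the ring $\mathcal O_\kappa$ of analytic germs at $\kappa$.

Let $\nu_i(k)$ be the infimum of the norms of the restrictions of $D(k)$ to subspaces of dimension $i$. As $k\to\kappa$ within $\C_+$, the number $\min(1,\nu_i(k))$ is comparable to $|k-\kappa|^{m_i}$, where $m_i=0$ for $i>r$. An equivalence changes $\min(1,\nu_i)$ only by a factor bounded above and below. So equivalent functions have the same partial multiplicities.

Conversely, suppose that $D_{V_1}$ and $D_{V_2}$ have the same partial multiplicities, and hence the same set $Z$. Let $\cA$ be the ring of functions in $H^\infty(\C_+)$ that continue analytically to the points of $Z$. Let $F$ be either of the two matrices. We have
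\[
\det F(k)=u(k)\prod_{\kappa\in Z}\Big(\frac{k-\kappa}{k+i}\Big)^{n_\kappa},
\]
where $u$ is a unit of $\cA$. So taking jets identifies $\cA/(\det F)$ with $\prod_{\kappa\in Z}\mathcal O_\kappa/(k-\kappa)^{n_\kappa}$. Since $\det F$ annihilates the cokernel of $F$,
\[
\cA^n/F\cA^n\cong\bigoplus_{\kappa\in Z}\mathcal O_\kappa^n/F\mathcal O_\kappa^n
\cong\bigoplus_{\kappa\in Z}\bigoplus_i\mathcal O_\kappa/(k-\kappa)^{m_i(\kappa)}.
\]
The right side is the same for the two potentials. By Lemma \ref{fitting}, $D_{V_1}$ and $D_{V_2}$ are equivalent. Both directions now follow from Theorem \ref{schr}.
\end{proof}

For part (ii) we need two more lemmas. Neither of them requires exponential decay.

\begin{lemma}\label{scalar}
If $\dim\ker D(k)\leq1$ on $\mathbb X$, then $D$ is equivalent to the scalar function $\det F$.
\end{lemma}

\begin{proof}
Identify $\mathbb X$ with the closed unit disc, and let $\cA$ be the disc algebra. The set $Z$ is the union of a countable set and a null subset of the circle. So it has length zero, and is therefore totally disconnected with connected complement in the plane.

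At each point of $Z$ the matrix $F$ has rank $n-1$. Hence there is a locally constant function $x\colon Z\to\C^n$ such that the $n\times(n+1)$ matrix $(F,x)$ has rank $n$ on $Z$. By Runge's theorem, we may replace $x$ by a polynomial. Then $(F,x)$ has rank $n$ on the whole closed disc. Its maximal minors have no common zero, so they generate the unit ideal of $\cA$. Thus $(F,x)$ maps $\cA^{n+1}$ onto $\cA^n$.

It follows that $\cA^n/F\cA^n$ is cyclic, say isomorphic to $\cA/\mathcal J$. The zeroth Fitting ideal of a module does not depend on the presentation \cite[\S20.2]{Eis}, so $\mathcal J=(\det F)$. Now apply Lemma \ref{fitting}.
\end{proof}

\begin{lemma}\label{norms}
Let $s(k)=\operatorname{dist}(k^2,[0,\infty))$. On $\C_+\setminus Z$, the ratio of $\|D(k)^{-1}\|$ to $1+s(k)\|(H_V-k^2)^{-1}\|$ is bounded above and below.
\end{lemma}

\begin{proof}
Put $A_k=s(k)^{1/2}A\cR(k)$ and $B_k=s(k)^{1/2}\cR(k)B$. We have
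\[
B_k^*B_k=\int_0^\infty\frac{s(k)}{|t-k^2|^2}(\gamma(t)B)^*\gamma(t)B\,dt.
\]
So $B_k$ is uniformly bounded. Moreover, as $k$ tends to a real point $\kappa\neq0$, the operator $B_k^*B_k$ tends in norm to $\pi(\gamma(\kappa^2)B)^*\gamma(\kappa^2)B$. Thus $D^*D+B_k^*B_k$ extends continuously to $\mathbb X\setminus\{0,\infty\}$.

This operator is invertible at the real points, by Proposition \ref{nondegenerate}. It is invertible in $\C_+$, since $D$ is Fredholm and the equations $De=0$, $\cR(k)Be=0$ imply $e=0$. Near $0$ and $\infty$, the term $D^*D$ alone is bounded below. The same reasoning applies to the adjoints. Hence there is $c>0$ such that, on $\C_+$,
\[
D^*D+B_k^*B_k\geq cI,\qquad DD^*+A_kA_k^*\geq cI.
\]
Apply the first inequality to the vectors $D^{-1}e$, and the second to the vectors $(B_kD^{-1})^*f$. This gives
\[
\|D^{-1}\|\leq C(1+\|B_kD^{-1}\|)\leq C'(1+\|B_kD^{-1}A_k\|).
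\]
The reverse estimate holds because $A_k,B_k$ are uniformly bounded and $\|D^{-1}\|\geq1$. By \eqref{resolvent}, $B_kD^{-1}A_k=s(k)(\cR(k)-(H_V-k^2)^{-1})$. Since $s(k)\|\cR(k)\|=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit} (ii)]
Similar operators have comparable resolvent norms. Conversely, suppose that the resolvent norms are comparable. By Lemma \ref{norms}, so are $\|D_{V_1}^{-1}\|$ and $\|D_{V_2}^{-1}\|$. By Lemma \ref{scalar}, $D_{V_j}$ is equivalent to a scalar function $f_j\in H^\infty(\C_+)$, and then $\|D_{V_j}^{-1}\|$ is comparable to $1/|f_j|$. So $f_1/f_2$ is invertible in $H^\infty(\C_+)$. Hence $D_{V_1}$ and $D_{V_2}$ are equivalent, and Theorem \ref{schr} applies.
\end{proof}

\begin{thebibliography}{Nab2}

\bibitem[BEG]{BEG} J. Behrndt, A. F. M. ter Elst and F. Gesztesy, \emph{The generalized Birman--Schwinger principle}, Trans. Amer. Math. Soc. 375 (2022), 799--845.

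\bibitem[DF]{DF} C. Davis and C. Foias, \emph{Operators with bounded characteristic function and their $J$-unitary dilation}, Acta Sci. Math. (Szeged) 32 (1971), 127--139.

\bibitem[Eis]{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[FF]{FF} J. Faupin and N. Frantz, \emph{Spectral decomposition of some non-self-adjoint operators}, arXiv:2203.12406.

\bibitem[Fre]{Fre} J. M. Freeman, \emph{Perturbations of the shift operator}, Trans. Amer. Math. Soc. 114 (1965), 251--260.

\bibitem[Fri]{Fri} K. O. Friedrichs, \emph{On the perturbation of continuous spectra}, Comm. Appl. Math. 1 (1948), 361--406.

\bibitem[Fuh]{Fuh} P. A. Fuhrmann, \emph{On the corona theorem and its application to spectral problems in Hilbert space}, Trans. Amer. Math. Soc. 132 (1968), 55--66.

\bibitem[GKL]{GKL} I. Gohberg, M. A. Kaashoek and D. C. Lay, \emph{Equivalence, linearization, and decomposition of holomorphic operator functions}, J. Funct. Anal. 28 (1978), 102--144.

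\bibitem[HK]{HK} M. Hansmann and D. Krej\v{c}i\v{r}\'{\i}k, \emph{The abstract Birman--Schwinger principle and spectral stability}, arXiv:2010.15102.

\bibitem[Kat]{Kat} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem[KRS]{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. 55 (1987), 329--347.

\bibitem[KT]{KT} H. Koch and D. Tataru, \emph{Carleman estimates and absence of embedded eigenvalues}, Comm. Math. Phys. 267 (2006), 419--449; arXiv:math-ph/0508052.

\bibitem[MV]{MV} N. G. Makarov and V. I. Vasyunin, \emph{A model for noncontractions and stability of the continuous spectrum}, Lecture Notes in Math. 864, Springer, 1981, 365--412.

\bibitem[Nab1]{Nab1} S. N. Naboko, \emph{A functional model of perturbation theory and its application to scattering theory}, Trudy Mat. Inst. Steklov. 147 (1980), 86--114.

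\bibitem[Nab2]{Nab2} S. N. Naboko, \emph{Singular spectrum of a non-self-adjoint operator}, Zap. Nauchn. Sem. LOMI 113 (1981), 149--177.

\bibitem[Rob]{Rob} L. Robert, \emph{Similarity of perturbations of the shift and a different product of rational functions}, arXiv:1207.3428.

\bibitem[Rom]{Rom} R. Romanov, \emph{Estimates of solutions of linear Boltzmann equation at large time and spectral singularities}, arXiv:1007.2799.

\bibitem[Sch]{Sch} J. Schwartz, \emph{Some non-selfadjoint operators}, Comm. Pure Appl. Math. 13 (1960), 609--639.

\bibitem[Ste]{Ste} S. A. Stepin, \emph{Complete wave operators in non-selfadjoint Kato model of smooth perturbation theory}, arXiv:1711.02380.

\bibitem[SNF]{SNF} B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy, \emph{Harmonic analysis of operators on Hilbert space}, 2nd ed., Springer, 2010.

\bibitem[Tom]{Tom} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. 81 (1975), 477--478.

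\bibitem[Yaf]{Yaf} D. R. Yafaev, \emph{Mathematical scattering theory: analytic theory}, Amer. Math. Soc., 2010.

\end{thebibliography}

\end{document}
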